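\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\val}{\mathbf{val}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\co}[1]{\overline{#1}}

\begin{document}

\title[Definable Graph Parameters of Bounded Tree-Width]{Characterizations of Monadic Second Order Definable Graph Parameters of Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iosif and Zuleger characterized the context-free sets of graphs that are definable in Counting Monadic Second Order Logic (CMSO). We extend their theorem from sets to graph parameters. For a complex-valued parameter that vanishes on the graphs of tree-width above $k$, we prove the equivalence of:
(a) \emph{definability} by a weighted CMSO sum, with no order on the graph;
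(b) \emph{order-invariant definability};
(c) \emph{finite rank} of all connection matrices, or just of those with at most $k+1$ sources.
The proof rests on a stronger form of parsability: every definable context-free set has a parser whose runs carry rational weights that add up to one on each graph of the set. Such a parser needs cyclic nodes in its parse trees. We also determine the fields of characteristic zero over which the characterization holds, and show that, unlike its Boolean counterpart, it fails for bounded clique-width.
\end{abstract}

\maketitle

\section{Introduction}

A set of graphs can be specified by a formula, by a grammar, or by a finite-state device. Iosif and Zuleger~\cite{IZ} determined when these specifications agree. A set is definable in CMSO and generated by a hyperedge-replacement (HR) grammar iff it is recognizable and has bounded tree-width, iff it is \emph{parsable}, meaning that a definable transduction maps its members to parse trees. Their proof builds on the definable tree decompositions of Boja\'nczyk and Pilipczuk~\cite{BP16,BP22}. Siebertz~\cite{Sie} has since extended the equivalence of definability and recognizability to bounded clique-width.

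Many questions about a graph ask for a number, such as the number of its perfect matchings or a value of its Tutte polynomial. Both definability and recognizability have counterparts for such \emph{graph parameters}. A parameter is definable if it is a weighted sum over the satisfying valuations of a formula. Recognizability becomes finiteness of the rank of the \emph{connection matrices}, which list the values of the parameter on all gluings of two graphs~\cite{FLS}. Definable parameters have finite rank~\cite{GKM,KM}. The converse holds for words~\cite{DG,LM13} and ranked trees~\cite{DV}, and fails for arbitrary graphs~\cite{LM15}. This leaves the quantitative form of the question that Courcelle asked about sets:

\begin{center}
\emph{Is every parameter of finite rank and bounded tree-width definable?}
\end{center}

Parsability does not answer this question. A sum over the runs of a parser counts each graph once per run, and the number of runs is uncontrolled. For instance, a parser for directed cycles has to pick a base point, and the correcting factor $1/n$ does not have finite rank. If the graph comes with a linear order, one can keep only the least run. The difficulty is to do without an order.

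\paragraph{Our Contributions}
We answer the question positively and obtain two characterizations.

The first one (Theorem~\ref{thm:sets}) strengthens the theorem of~\cite{IZ} for sets. A set is definable and context-free iff it has a \emph{normalised parser}, whose runs have rational weights that add up to one on each graph of the set. Its parse trees have one new kind of node, which glues its children in a ring.

The second one (Theorem~\ref{thm:parameters}) is our main result. Let $f$ be a parameter with values in an algebraically closed field of characteristic zero, which vanishes on the graphs of tree-width above $k$. The following are equivalent:
(1) $f$ is definable,
(2) $f$ is order-invariantly definable,
(3) all connection matrices of $f$ have finite rank,
(4) those with at most $k+1$ sources have finite rank, and
(5) $f$ is definable on parse trees.
For the characteristic function of a set, (3) and (4) are the two recognizability conditions of~\cite{IZ}. The equivalence of (2), (3) and (4) follows quickly from known results. The new part is that they imply (1).

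Section~\ref{sec:limits} shows that several features of these statements are forced. Ring nodes cannot be avoided. Among the fields of characteristic zero, the characterization holds exactly over those whose algebraic closure is generated by roots of unity, so over $\mathbb{R}$ but not over $\mathbb{Q}$. Finally, its natural extension to bounded clique-width is false, already for cographs.

\paragraph{Related Work}
Definable graph polynomials were introduced in~\cite{CMR}. In that line of work, formul\ae\ may use a linear order invariantly, for instance to count connected components~\cite{KM}. We count components directly, and Proposition~\ref{prop:limits} shows that some such primitive is needed. Condition (4) is a weighted form of a theorem of Courcelle and Lagergren~\cite{CL}.

Our decomposition uses several existing ideas. Decomposing along the cuts that cross no other cut goes back to Cunningham and Edmonds~\cite{CuE}. Flowers are due to Oxley, Semple and Whittle~\cite{OSW}, see also~\cite{CW}. Ordering sets by almost-inclusion comes from group theory~\cite{SS}. The identity ``nodes minus edges equals one'' is used as in the dissymmetry theorem for trees~\cite{BLL}. The closest constructions are those of Kalampakas~\cite{Kal} and Siebertz~\cite{Sie}, who combine flowers, cores of uncrossed separations and, in~\cite{Sie}, the contraction theorem of~\cite{HO}, to obtain definable decompositions. They choose anchors freely, as one may in the Boolean setting. Here every choice has to be made with total weight one.

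\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Throughout, $\K$ is a field of characteristic zero. Input structures are finite and nonempty. We refer to~\cite{CE} for MSO, CMSO, transductions and the Backwards Translation Theorem. Recall that MSO expresses connectivity and can compare the sizes of sets of bounded size.

\subsection{Weighted Transductions}

A transduction has set parameters $\vec X$ and a domain formula $\varphi(\vec X)$. It defines its output inside finitely many copies of the input. We also allow it to take the quotient of the output by a definable equivalence relation.

\begin{defi}
A \emph{weighted transduction} over $\K$ is a CMSO transduction together with finitely many constants $a_i\in\K$ and formul\ae\ $\varepsilon_i(x,y,\vec X)$. A \emph{run} on a structure is a valuation of $\vec X$ that satisfies $\varphi$. Its \emph{weight} is $\prod_i a_i^{c_i}$, with $0^0=1$, where $c_i$ is the number of connected components of the graph with vertices $\{x\mid\varepsilon_i(x,x)\}$ and edges given by $\varepsilon_i$. The \emph{total weight} of the structure is the sum of the weights of its runs.

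A function is \emph{definable} if it is the total weight of a weighted transduction. It is \emph{order-invariantly definable} if this holds with formul\ae\ that use a linear order on the universe, for every choice of that order. A weighted transduction is \emph{normalised} on a class if each member of the class has total weight one.
\end{defi}

For example, the random-cluster function $\sum_{A\subseteq E}q^{c(A)}v^{|A|}$, where $c(A)$ is the number of components of $(V,A)$, is definable.

\begin{lem}\label{lem:closure}\hfill
\begin{enumerate}
\item Weighted transductions compose. The runs of the composition correspond bijectively to the pairs of consecutive runs, and the weights multiply.
\item A weighted transduction can be applied at once to a definable family of disjoint nonempty substructures. A run then consists of one run on each substructure, and the weights multiply.
\item The weight of a run can be multiplied by a constant that formul\ae\ select from a finite list. Linear combinations of definable functions are definable.
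\end{enumerate}
\end{lem}
\begin{proof}
(1) A subset of the intermediate structure is described by a unique tuple of subsets of the input, one per copy, that is closed under the quotient equivalence. Formul\ae\ translate backwards, where classes are counted modulo an integer through a set of representatives. A component counted by the second transduction is a set of pairs (element, copy), and we count it in the first copy that it meets.

(2) Relativise all formul\ae\ to the substructures.

(3) A formula $\varepsilon_i$ that holds of all pairs or of none contributes $a_i$ or $1$. In a sum, a new parameter, equal to the empty set or to the universe, selects the summand. The parameters of the other summand are required to be empty.
\end{proof}

Suppose that a choice has a bounded and definable number $q\ge1$ of options, each recorded by exactly one valuation. To make it \emph{uniformly} is to give each option the weight $1/q$. By Lemma~\ref{lem:closure}, normalised steps remain normalised when they are composed or applied in parallel.

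\subsection{Products in Finite-Dimensional Algebras}

The next lemma evaluates a cyclic product without a base point, and a commutative product without an order.

\begin{lem}\label{lem:trace}
Let $\K$ be algebraically closed, let $\cS$ be a finite-dimensional associative unital $\K$-algebra with a fixed basis, and let $\tr$ be a linear form with $\tr(xy)=\tr(yx)$. The function that maps a directed cycle labelled by basis vectors $x_1,\dots,x_r$ to $\tr(x_1\cdots x_r)$ is definable. If $\cS$ is commutative, the same holds for labelled sets in place of cycles.
\end{lem}
\begin{proof}
By Wedderburn's principal theorem, $\cS=\mathcal{B}\oplus J$, where the subalgebra $\mathcal{B}$ is a product of matrix algebras and the ideal $J$ satisfies $J^d=0$ for some $d$. Write $x_i=x_i'+x_i''$ accordingly. Expand the product as a sum over the set $Y$ of positions that contribute $x_i''$. Only the sets with $|Y|<d$ matter.

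Let $Y=\emptyset$. On each factor of $\mathcal{B}$, the form $\tr$ is a multiple of the matrix trace. The trace of a product of matrices is the sum, over all labellings of the cycle by row indices, of the product of the corresponding entries. This is definable.

Let $Y\ne\emptyset$. Choose a position in $Y$ uniformly and start the product there. Label each position by a basis vector, standing for the partial product that ends there. The term is the sum, over these labellings, of a product of structure constants and one value of $\tr$.

If $\cS$ is commutative, it is a product of local algebras, so by linearity we may assume that it is local. Then each $x_i'$ is a scalar, and the term of $Y$ is $\prod_{i\notin Y}x_i'\cdot\tr(\prod_{i\in Y}x_i'')$. The last factor depends only on the multiset of labels in $Y$, for which there are finitely many possibilities.
\end{proof}

\section{Graphs}

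As in~\cite{IZ}, a graph has vertices and edges. Each edge has a label from a fixed finite ranked alphabet and is attached to a tuple of vertices. We use the incidence encoding, whose universe consists of the vertices and the edges. A \emph{graph parameter} is an isomorphism-invariant function $f$ from graphs to $\K$. Its value on the empty graph plays no role. A parameter of undirected graphs is regarded as one that ignores the directions of the edges.

\begin{thm}[{\cite[Section 6]{IZ}}]\label{thm:IZ}
A set of graphs is definable and context-free iff it is recognizable and has bounded tree-width, iff it is parsable. For each $k$, the set of graphs of tree-width at most $k$ is the domain of a definable transduction that maps each of them to parse trees for it, over the HR operations with $k+1$ source labels.
\end{thm}

\subsection{Connection Matrices}

A \emph{$j$-graph} is a graph with a $j$-tuple of vertices called \emph{sources}. We allow repetitions in this tuple. The \emph{parallel composition} of $j$-graphs is their disjoint union with corresponding sources fused. We write $G\oplus H$ for the parallel composition with its sources forgotten.

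The \emph{connection matrix} $M(f,j)$ has the entries $f(G\oplus H)$, where $G$ and $H$ range over the $j$-graphs with pairwise distinct sources. The parameter $f$ has \emph{finite rank} if every $M(f,j)$ has finite rank. A $0/1$ matrix has finite rank iff it has finitely many distinct rows, so for characteristic functions this is recognizability~\cite[Theorem 4.34]{CE}.

Let $\cV_j$ be the space of formal linear combinations of $j$-graphs, modulo those $\sum c_iG_i$ such that $\sum c_if(G_i\oplus H)=0$ for all $j$-graphs $H$. A \emph{gluing operation} takes the disjoint union of its arguments and a fixed graph, fuses their sources with prescribed vertices of the fixed graph, and takes prescribed vertices of the fixed graph as new sources. The HR operations are of this kind.

\begin{lem}\label{lem:spaces}
Each gluing operation induces a multilinear map on the spaces $\cV_j$, and $f$ induces a linear form on $\cV_0$. If $M(f,i)$ has finite rank for all $i\le j$, then $\cV_j$ has finite dimension.
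\end{lem}
\begin{proof}
Fix all arguments but one, $G$, and glue the result with a fixed graph. The outcome is $G\oplus H$ for some $H$ that does not depend on $G$. This proves the first sentence. For the second, group the $j$-graphs according to which of their sources coincide. Fix a group for $G$ and a group for $H$, and let $\sim$ be the join of the two equivalences on $[j]$. Then $G\oplus H=(G/{\sim})\oplus(H/{\sim})$. So the matrix of all $j$-graphs has finitely many blocks, each made of rows and columns of some $M(f,i)$.
\end{proof}

The first part of the next lemma is the Finite Rank Theorem of~\cite{GKM,KM}.

\begin{lem}\label{lem:ordered}\hfill
\begin{enumerate}
\item Every order-invariantly definable parameter has finite rank.
\item If $f$ vanishes on the graphs of tree-width above $k$, and $M(f,j)$ has finite rank for all $j\le k+1$, then $f$ is order-invariantly definable.
\end{enumerate}
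\end{lem}
\begin{proof}
(1) Add, as uniquely determined parameters, the sets of least elements of the counted components. The weights then have the form $\prod a_i^{|X_i|}$. Order $G\oplus H$ with the sources first, then the rest of $G$, then the rest of $H$. Fix the valuation on the sources. The weight now splits into a factor for $G$ and a factor for $H$. By the composition theorem for CMSO, the truth of $\varphi$ depends only on the types of the two expanded sides, and these range over a finite set. Hence $f(G\oplus H)$ is a finite sum of products $g(G)g'(H)$.

(2) Run the transduction of Theorem~\ref{thm:IZ} with the lexicographically least valuation of its parameters. The resulting parse tree inherits an order, so that each parallel composition can be carried out from left to right. By Lemma~\ref{lem:spaces}, each step is a multilinear map on finite-dimensional spaces. Label each intermediate result by a basis vector. Then $f(G)$ is the sum, over the labellings, of a product of structure constants.
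\end{proof}

\subsection{Cyclic Parse Trees}

\begin{defi}
A \emph{cyclic parse tree} of width $w$ is a rooted tree in which each node evaluates to a $j$-graph with $j\le w$, and the root to a $0$-graph, denoted $\val(T)$. The nodes are of four kinds:
\begin{itemize}
\item A \emph{leaf} is labelled by a $j$-graph with at most $w$ vertices and at most one edge.
\item A \emph{unary node} is labelled by maps $\alpha:[i]\to[b]$ and $\beta:[j]\to[b]$, with $b\le w$. It adds new vertices $1,\dots,b$ to its argument, fuses each source $s$ with $\alpha(s)$, and takes $\beta(1),\dots,\beta(j)$ as sources.
\item A \emph{parallel node} takes the parallel composition of its unordered children.
\item A \emph{ring node} is labelled by a pair $(\ell,z)$ and has at least three children, arranged in a directed cycle. Each child has $\ell$ \emph{left}, $\ell$ \emph{right} and $z$ \emph{apex} sources. The right sources of each child are fused with the left sources of the next one. Corresponding apex sources are fused, and become the sources of the result.
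\end{itemize}
\end{defi}

The tree-width of $\val(T)$ is bounded in terms of $w$. Indeed, a ring can be laid out along a path, by keeping the sources of one child in all bags.

\begin{prop}\label{prop:eval}
If $\K$ is algebraically closed and $f$ has finite rank, then $T\mapsto f(\val(T))$ is definable on the cyclic parse trees of each fixed width.
\end{prop}
\begin{proof}
Fix a basis of each $\cV_j$, and label each node that has $j$ sources by a basis vector of $\cV_j$. By multilinearity, $f(\val(T))$ is a sum over these labellings. Each term is the value of $f$ on the root label, times one coefficient for each node. This coefficient is the coordinate, at the label of the node, of its operation applied to the labels of its children.

At leaves and unary nodes, the coefficient is one of finitely many constants. At a parallel node, it is a linear form applied to a product in $\cV_j$, which is a commutative unital algebra under parallel composition.

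For a ring node, multiply two $(2\ell+z)$-graphs by fusing the right sources of the first with the left sources of the second, and fusing their apex sources. This makes $\cV_{2\ell+z}$ an associative algebra. Its unit is the edgeless graph with $\ell+z$ vertices whose left and right sources coincide. Fusing the left sources with the right ones, and keeping only the apex sources, is a linear map to $\cV_z$ that takes the same value on $xy$ and $yx$. So the coefficient has the form $\tr(x_1\cdots x_r)$.

By Lemma~\ref{lem:trace}, each coefficient is definable on the set of children of its node. These sets are disjoint, so Lemma~\ref{lem:closure} concludes the proof.
\end{proof}

\section{Tree Decompositions with Rings}\label{sec:rings}

This section describes one round of the parser. A round splits a hypergraph into pieces that are small, are rings, or are better connected than before.

\subsection{Trees and Torsos}

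A \emph{hypergraph} $H$ is a finite set $X$ of \emph{elements}, each of which \emph{contains} a finite set of vertices. The \emph{degree} of a vertex is the number of elements containing it. For $A\subseteq X$, let $\co A=X\setminus A$, and let $\partial A$ be the set of vertices contained both in an element of $A$ and in an element of $\co A$. The \emph{order} of $A$ is $\kappa(A)=|\partial A|$. We have
\begin{equation}\label{eq:sub}
\kappa(A\cap B)+\kappa(A\cup B)\le\kappa(A)+\kappa(B),
\end{equation}
and this inequality holds separately for the contribution of each vertex.

For a partition $\Pi$ of $X$, the hypergraph $H/\Pi$ has the parts as its elements, and a part $C$ contains the vertices $\partial C$. A union of parts has the same order in $H$ and in $H/\Pi$.

A \emph{tree on $H$} is a tree whose leaves are the elements. Each edge \emph{displays} the two sets of leaves that it separates. The \emph{order} of the tree is the largest order of a displayed set. The \emph{branch-width} of $H$ is the least order of a tree with degrees at most three. The branches at an inner node form a partition $\Pi$. We call $H/\Pi$ the \emph{torso} of the node, and its vertex set the \emph{bag}.

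A laminar family of subsets of $X$ gives a tree, by adding $X$ and the singletons and joining each set to its least proper superset. A tree on a torso can be substituted for the corresponding node. Nodes of degree two are suppressed.

A set $C$ is \emph{titanic} if, whenever it is split into three possibly empty parts, some part has order at least $\kappa(C)$.

\begin{thm}[{\cite[Section 3]{HO}}]\label{thm:HO}
If $H$ has branch-width at most $k$, and all parts of $\Pi$ are titanic and of order at most $k$, then $H/\Pi$ has branch-width at most $k$.
\end{thm}

\begin{defi}
A hypergraph is \emph{$(n,\lambda)$-firm} if every set $A$ with $\kappa(A)<\lambda$ satisfies $|A|\le n$ or $|\co A|\le n$. It is \emph{$w$-small} if it has at most $w$ vertices.

A \emph{$w$-ring} is a hypergraph with a set $Z$ of at most $w$ vertices and a partition of its elements into \emph{levels}. One \emph{central} element, whose vertices all lie in $Z$, may be left out of the partition. We require that:
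\begin{itemize}
\item the levels have size at most $w$ and form an undirected cycle of length above $3w$;
\item for each vertex $v\notin Z$, the elements containing $v$ lie in an arc of at most $w$ levels, the shortest such arc being the \emph{span} of $v$;
\item any two consecutive levels lie in a common span.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:round}
For all $\lambda\le k$ and $n\ge1$, there are $n'$, $w$ and a weighted MSO transduction over $\mathbb{Q}$ that is normalised on the $(n,\lambda)$-firm hypergraphs $H$ of branch-width at most $k$, with the following property. Each run defines a tree on $H$ of order at most $k$, in which every torso is $w$-small, or a $w$-ring, or $(n',\lambda+1)$-firm of branch-width at most $k$. The ring structures are definable as well.
\end{prop}

Here a tree is \emph{defined} by a formula with a free set variable that holds of the displayed sets. For the rest of this section, we fix $k$, $\lambda$, $n$ and $H$ as in the proposition. ``Bounded'' means bounded independently of $H$.

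\subsection{Flowers}

Let $\cA_0$ be the family of sets $A$ with $\kappa(A)\le\lambda$ and $|A|,|\co A|>n$. By firmness, they all have order exactly $\lambda$. By~\eqref{eq:sub}, the family $\cA=\cA_0$ obeys the \emph{corner rule}:
\[
A,B\in\cA,\quad |A\cap B|>n,\quad|\co A\cap\co B|>n\quad\Longrightarrow\quad A\cap B,\ A\cup B\in\cA .
\]
The \emph{corners} of $A$ and $B$ are $A\cap B$, $A\cap\co B$, $\co A\cap B$ and $\co A\cap\co B$. The set $B$ \emph{$\mu$-crosses} $A$ if all four corners have more than $\mu$ elements. A \emph{$\mu$-flower} in $\cA$ is a cyclically ordered partition of $X$ into at least four \emph{petals}, each of size above $\mu$, such that every \emph{arc} belongs to $\cA$. An arc is a union of some, but not all, consecutive petals.

\begin{lem}\label{lem:flower}
Let $\cA\subseteq\cA_0$ be closed under complement and obey the corner rule, and let $\mu\ge2n$. If $A\in\cA$ is $\mu$-crossed by a member of $\cA$, then $A$ is an arc of a $\mu$-flower in $\cA$ in which no petal is $\mu$-crossed by a member of $\cA$.
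\end{lem}
\begin{proof}
The four corners form a $\mu$-flower with $A$ as an arc. Take such a flower $P_1,\dots,P_r$ with $r$ maximal, and suppose that $B\in\cA$ $\mu$-crosses $P_1$. Let $Q=P_3\cup\dots\cup P_r$. Consider the $2\times2$ table of the sizes of the intersections of $B,\co B$ with $P_2,Q$. All its row and column sums exceed $2n$, so both entries of some diagonal exceed $n$. Replacing $B$ by $\co B$ if necessary, we have $|B\cap P_2|>n$ and $|\co B\cap Q|>n$.

Put $P'=P_1\cap B$ and $P''=P_1\setminus B$, which are both in $\cA$. The corner rule gives $B\cap(P_1\cup P_2)\in\cA$. Taking the union with $P_2$ gives $P'\cup P_2\in\cA$. Taking the union with $P_2\cup\dots\cup P_j$ gives $P'\cup P_2\cup\dots\cup P_j\in\cA$, for $2\le j<r$. Up to complement, these sets, $P'$ and $P''$ are all the new arcs of $P'',P',P_2,\dots,P_r$. This contradicts the maximality of $r$.
\end{proof}

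A flower is not definable without making choices. The next two lemmas replace a flower with bounded petals by a structure that is.

\begin{lem}\label{lem:levels}
For each $b$ there are $w$, $r_0$ and parameter-free MSO formul\ae\ with the following property. Let $\Gamma$ be a simple graph partitioned into nonempty connected sets $K_i$ of size at most $b$, for $i\in\mathbb{Z}/r$ and $r\ge r_0$. Suppose that distinct sets $K_i,K_j$ are joined by an edge iff $j=i\pm1$. Then the formul\ae\ define a partition of $\Gamma$ into levels of size at most $w$, and an undirected cycle of length above $3w$ on the levels. The ends of each edge of $\Gamma$ are fewer than $w$ steps apart on this cycle, and each step lies on the short arc between the ends of some edge.
\end{lem}
\begin{proof}
Let $s=2b(2b+1)$. For $x\in K_i$, let $B(x)$ be the ball of radius $b$ around $x$. It contains $K_i$ and lies in the \emph{window} $K_{i-b}\cup\dots\cup K_{i+b}$, which has at most $s/2$ members. Let $e^-(x)$ count the members of the window that can reach $K_{i-b-1}$ through the window while avoiding $B(x)$. Define $e^+(x)$ in the same way with $K_{i+b+1}$.

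Unroll $\Gamma$ so that the indices range over $\mathbb{Z}$, and choose $\sigma:\mathbb{Z}\to\mathbb{Z}$ with $\sigma(i)-\sigma(i-1)=|K_i|$. For $x\in K_i$ put
\[
h(x)=e^-(x)-e^+(x)+\sigma(i-b-1)+\sigma(i+b).
\]
Then $|h(x)-2\sigma(i)|\le s$, and one turn around $\Gamma$ adds $2|\Gamma|$ to $h$. The levels are the fibres of $h$ modulo $2|\Gamma|$, in their cyclic order.

Equal values of $h$ have indices at most $s$ apart, so levels have size at most $(s+1)b$. The values at the ends of an edge differ by at most $2s+2b$. The unrolled graph is connected, so each gap between consecutive values is jumped by an edge. This gives the required properties, for suitable $w$ and $r_0$.

It remains to define the levels without the sets $K_i$. If two values of $h$ differ by at most $2s+2b$, their indices differ by at most $2s+b$, so the two vertices are at distance at most $D=b(2s+b+1)$. It therefore suffices to define the bounded number $\delta(x,y)=|h(x)-h(y)|$ for $x,y$ at distance at most $D$, using their nearby lifts. Indeed, equal levels are then given by $\delta=0$. Consecutive levels are given by $0<\delta(x,y)\le2s+2b$, where $\delta(x,y)$ is not a sum $\delta(x,y')+\delta(y',y)$ of positive terms.

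Take any $z$ whose distance from $x$ exceeds a large enough constant. It exists if $r_0$ is large. The graph $\Gamma-B(x)-B(z)$ has exactly two components with more than $s$ members. Call them $L$, running from $z$ to $x$, and $R$, running from $x$ to $z$. By the definition of $h$, the difference $|L|-|R|$ is $h(x)$ plus a constant that depends only on $z$. Let $L',R'$ be the corresponding components for $y$. Then
\[
\delta(x,y)=\bigl|\,(|L|-|L'|)-(|R|-|R'|)\,\bigr|.
\]
The symmetric differences of $L,L'$ and of $R,R'$ are bounded. This identifies which components correspond, and makes the right-hand side definable. Exchanging left and right does not change it, so no direction has to be chosen.
\end{proof}

\begin{lem}\label{lem:ring}
For each $b$ there are $w$ and parameter-free MSO formul\ae\ with the following property. If $H$ has a $(\lambda+2)n$-flower in $\cA_0$ with petals of size at most $b$, then the formul\ae\ define a tree on $H$ of order at most $k$ whose torsos are $w$-small or $w$-rings, together with the ring structures.
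\end{lem}
\begin{proof}
If $|X|$ is below a large constant, take the star. Otherwise, the number $r$ of petals $P_1,\dots,P_r$ exceeds both $2b$ and the constant $r_0$ of Lemma~\ref{lem:levels}.

We claim that each vertex occurs in one petal, in two consecutive petals, or in all petals. Otherwise, some vertex $v$ occurs in two non-consecutive petals and misses a petal $P$. Split the flower into four consecutive arcs $I,P,J,J'$, with $v$ occurring in both $I$ and $J$. Then $v$ contributes two to the right-hand side of~\eqref{eq:sub} for $I\cup P$ and $P\cup J$, and at most one to the left-hand side. This is impossible, because all four sets have order $\lambda$.

Let $Z$ be the set of vertices that occur in all petals. These are exactly the vertices of degree above $2b$, so $Z$ is definable. Let $L_i$ consist of the vertices that occur in exactly $P_i$ and $P_{i+1}$. The order of an arc gives $\lambda=|Z|+|L_i|+|L_j|$ for $i\ne j$, so all $L_i$ have the same size $\ell$. Let $\Gamma$ be the graph on $X$ that joins two elements if they share a vertex outside $Z$. We take the tree of the laminar family of components of $\Gamma$. The boundary of each component, and the bag of the top node, lie in $Z$. A component of size at most $b$ has a small torso.

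If $\ell=0$, each component lies in a petal and we are done. Let $\ell\ge1$, so that $|Z|<\lambda$. At most $2\ell$ components of $\Gamma[P_i]$ contain a vertex of $L_{i-1}\cup L_i$. The others are components of $\Gamma$, and by firmness they have at most $n$ elements in total. As $|P_i|>(2\ell+1)n$, some component $K_i$ of the first kind has more than $n$ elements. By firmness $\partial K_i=\partial P_i$, so it is the only one of the first kind.

Thus $\bigcup_iK_i$ is the only component of $\Gamma$ of size above $b$, and Lemma~\ref{lem:levels} applies to it. Its torso is a ring, with the complement of the component, if nonempty, as the central element. Spans exist because the elements containing a vertex outside $Z$ form a clique of $\Gamma$.
\end{proof}

\subsection{The Tree of Uncrossed Sets}

Put $m=3n$. For a vertex set $S$, the \emph{bridges} of $S$ are the classes of the equivalence on $X$ generated by sharing a vertex outside $S$. A bridge is \emph{full} if its boundary is $S$. Suppose that $|S|=\lambda$ and that $S$ has more than $m$ full bridges of size at most $m$. We then call the union of these bridges the \emph{bundle} of $S$.

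Distinct bundles are disjoint. To see this, let bridges $B$ and $B'$, from the bundles of $S$ and $S'$, intersect. The vertices of $B$ outside $S$ have degree at most $m$, whereas those of $S'$ have degree above $m$. Hence $B\subseteq B'$. By symmetry $B=B'$, and so $S=S'$.

Let $\cA$ consist of the members of $\cA_0$ that split no bundle. It is closed under complement and obeys the corner rule. For $A\in\cA$, let
\[
\cZ(A)=\{Y\subseteq A\mid |Y|\le m,\ A\setminus Y\in\cA\}.
\]

\begin{lem}\label{lem:local}
There is a constant $c$ such that $|\cZ(A)|\le c$ for all $A\in\cA$ with $|A|>3m$.
\end{lem}
\begin{proof}
Let $s=\lambda(n+1)+m+1$. If $\cZ(A)$ is large enough, the sunflower lemma of Erd\H{o}s and Rado gives members $Y_0\cup Y_1,\dots,Y_0\cup Y_s$, where $Y_0,\dots,Y_s$ are disjoint and $Y_1,\dots,Y_s$ are nonempty. By the corner rule, $A_0=A\setminus Y_0$ is in $\cA$. Let $S=\partial A_0$.

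A vertex of $S$ is missing from $\partial(A_0\setminus Y_i)$ only if all elements of $A_0$ containing it lie in $Y_i$. This happens for at most one $i$. All these boundaries have size $\lambda$, so $\partial(A_0\setminus Y_i)=S$ for at least $s-\lambda$ indices. For these, $\partial Y_i\subseteq S$, and we pick a bridge of $S$ inside $Y_i$.

By firmness, each vertex of $S$ is missing from the boundaries of at most $n$ of the picked bridges. So more than $m$ of them are full, and $S$ has a bundle that meets some $Y_i$. But $Y_i$ splits no bundle and has at most $m$ elements, a contradiction.
\end{proof}

Put $d=cm$ and $N=d+3m$. Let $\cU$ consist of the sets $A\in\cA$ with $|A|,|\co A|>N$ that no member of $\cA$ $m$-crosses. Two members of $\cU$ are nested up to an error of $m$ elements. We make the nesting exact by comparing sizes:
\[
A\preceq A'\quad\text{iff}\quad|A\setminus A'|\le m\ \text{ and }\ |A|\le|A'|.
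\]
This is equivalent to $|A\setminus A'|\le\min(m,|A'\setminus A|)$, so it is MSO-definable.

\begin{lem}\label{lem:tree}
The relation $\preceq$ is a preorder on $\cU$. There is a tree $\Theta$ whose half-trees correspond bijectively to the classes $[A]$ of this preorder. Writing $\Theta_A$ for the half-tree of $[A]$, the half-trees $\Theta_A$ and $\Theta_{\co A}$ are complementary, and $A\preceq A'$ iff $\Theta_A\subseteq\Theta_{A'}$.
\end{lem}
Here a \emph{half-tree} is a component obtained by deleting one edge.
\begin{proof}
Let $A\preceq A'\preceq A''$. Then $|A|\le|A''|$ and $|A\setminus A''|\le2m$. So the corners $A\cap A''$ and $\co A\cap\co{A''}$ have more than $m$ elements, and one of the other two has at most $m$. The smaller of these two is $A\setminus A''$. Hence $A\preceq A''$.

Complementation reverses $\preceq$. Any two members of $\cU$ have a corner of size at most $m$. After complementing, we may write it as $A\setminus A'$, and then $A\preceq A'$ or $A'\preceq A$. Finally, $A\preceq A'$ and $A\preceq\co{A'}$ cannot both hold, since $|A|>2m$. A finite partial order with an involution having these three properties is the order of the half-trees of a tree~\cite[Theorem 2.1]{Dun}.
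\end{proof}

The \emph{core} of $A\in\cU$ is $A^\circ=\bigcap\{A'\in\cU\mid A\preceq A'\}$. It depends only on $[A]$. Nested half-trees have nested cores, and disjoint half-trees have disjoint cores.

\begin{lem}\label{lem:core}
For each $A\in\cU$, we have $|A\setminus A^\circ|\le d$ and $A^\circ\in\cA$. The class $[A]$ has at most $c^2$ members.
\end{lem}
\begin{proof}
If $A\preceq A'$, the corner rule gives $A\setminus A'\in\cZ(A)$. So $A^\circ$ arises from $A$ by removing at most $c$ members of $\cZ(A)$, and has more than $3m$ elements. Repeated use of the corner rule gives $A^\circ\in\cA$. A member $A'$ of $[A]$ is determined by $A\setminus A'\in\cZ(A)$ and $A'\setminus A\in\cZ(\co A)$.
\end{proof}

\subsection{Choosing a Root}

An element may lie in neither of the two cores of an edge of $\Theta$. To place such elements, we need a root of $\Theta$.

\begin{lem}\label{lem:root}
There is a normalised weighted MSO transduction over $\mathbb{Q}$, each run of which determines a node $t$ of $\Theta$ and defines the family $\{A^\circ\mid A\in\cU,\ t\notin\Theta_A\}$.
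\end{lem}
\begin{proof}
If $\cU$ is empty, we use one run of weight one. Otherwise, let $t(A)$ be the end of the edge of $[A]$ that lies outside $\Theta_A$. A half-tree $\Theta_{A'}$ avoids $t(A)$ iff $A'\preceq A$ or $A'$ is strictly below $\co A$. Thus formul\ae\ can speak about nodes, their branches and the required family.

The \emph{cores at $t$} are the cores of the components of $\Theta-t$. Let $Y_j(t)$ be the set of vertices lying in the boundaries of at least $j$ of them. We claim that a node of degree at least three is determined, among such nodes, by $(Y_1(t),Y_2(t))$.

Suppose that $t\ne t'$ have the same pair. Let $\Theta_A$ be the component of $\Theta-t'$ that contains $t$. Let $C$ be a core at $t$ whose half-tree avoids $t'$, so that $C\subseteq A^\circ$. Each $v\in\partial C$ lies in $Y_1(t')$. So it lies in $\partial A^\circ$ or in the boundary of a core disjoint from $A^\circ$, and in both cases $v\in\partial A^\circ$. Both boundaries have size $\lambda$, hence $\partial C=\partial A^\circ$. All but one of the cores at $t$ are of this kind. Therefore $A$ contains two cores $C_1,C_2$ at $t$ with boundary $Y_2(t)$. Symmetrically, $\co A$ contains two cores $C_1',C_2'$ at $t'$ with boundary $Y_2(t')=Y_2(t)$. Then $C_1\cup C_1'$ belongs to $\cA$ and $m$-crosses $A$, a contradiction.

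We use two kinds of runs.
\begin{itemize}
\item Choose the pair $(Y_1(t),Y_2(t))$ of a node $t$ of degree at least three, with weight one.
\item Choose $A\in\cU$ and let $t=t(A)$. The weight is $(\eta-\frac12)/|[A]|$, where $\eta=1/\deg t$ if $\deg t\le2$, and $\eta=0$ otherwise.
\end{itemize}
By Lemma~\ref{lem:core}, the weights are finitely many constants selected by formul\ae. Each node $t$ receives the total weight $1-\frac12\deg t$. The sum over all nodes is the number of nodes of $\Theta$ minus the number of its edges, which is one.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:round}}

Choose a root $t$ by Lemma~\ref{lem:root}. Let $\cL$ consist of the cores $A^\circ$ with $t\notin\Theta_A$, the bundles, and the bridges that make up the bundles. This family is laminar and its members have order $\lambda$, so it defines a tree of order at most $k$. The bag of the node of a bundle has size $\lambda$. The torso of the node of one of its bridges has at most $m+1$ elements. So these torsos are small.

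Consider any other inner node, given by a core $D$ or by $D=X$, and let $\Pi$ be its partition. The parts are singletons, bundles, cores and, if $D\neq X$, the set $\co D$. If there are at most $n+1$ parts, the torso is small. Otherwise, each part $C$ that is not a singleton satisfies $|C|>3n$, $|\co C|>n$ and $\kappa(C)=\lambda$. By firmness it is titanic. By Theorem~\ref{thm:HO}, $H/\Pi$ has branch-width at most $k$, and it is clearly $(n,\lambda)$-firm.

Put $\mu=(\lambda+2)n$, $q=N+2c+\mu+2$ and $n'=2q+N$.

\begin{fact}\label{fact:side}
For each $A\in\cU$, one of $A,\co A$ meets at most $d+1$ parts.
\end{fact}
\begin{proof}
By symmetry, let $t\notin\Theta_A$, so that $A^\circ\in\cL$. If $A^\circ$ lies inside one part, then $A$ meets at most $d+1$ parts by Lemma~\ref{lem:core}. Otherwise $D\subseteq A^\circ$, and $\co A$ lies inside the part $\co D$.
\end{proof}

\begin{fact}\label{fact:uncross}
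Let $B\in\cA$ be such that $B$ and $\co B$ each meet at least $q$ parts. Then some union of parts, of order at most $\lambda$, agrees with $B$ on all but $2c+1$ parts.
\end{fact}
\begin{proof}
Apart from $\co D$, a part split by $B$ is a core $C=A^\circ$. Both $B$ and $\co B$ have at least $q-1-d>m$ elements outside $A$. Since $B$ does not $m$-cross $A$, one of $C\setminus B$ and $C\cap B$ has at most $m$ elements. In the first case, the corner rule gives $B\cup C\in\cA$, so $C\setminus B\in\cZ(\co B)$. In the second case, $C\cap B\in\cZ(B)$ in the same way. By Lemma~\ref{lem:local}, at most $2c+1$ parts are split.

We repair the split parts $C$ one at a time. If $|C\cap B|>n$, then $\kappa(C\cap B)\ge\lambda$, so $\kappa(B\cup C)\le\lambda$ by~\eqref{eq:sub}, and we replace $B$ by $B\cup C$. Otherwise $|C\setminus B|>n$, and we replace $B$ by $B\setminus C$, by the symmetric argument.
\end{proof}

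\begin{fact}\label{fact:cross}
Let $A$ be a union of parts, of order at most $\lambda$, with more than $n'$ parts on each side. Then $A$ is $\mu$-crossed in $H/\Pi$ by a set of order at most $\lambda$.
\end{fact}
\begin{proof}
We have $A\in\cA$, and $A\notin\cU$ by Fact~\ref{fact:side}. By Lemma~\ref{lem:flower}, $A$ is an arc of an $m$-flower in $\cA$ whose petals are not $m$-crossed. The complement of a petal contains $A$ or $\co A$. So a petal has at most $N$ elements or belongs to $\cU$, and by Fact~\ref{fact:side} it meets at most $N$ parts.

We can therefore cut each of $A$ and $\co A$ into two arcs that meet at least $q$ parts each. Let $B$ be the union of two adjacent ones, one from $A$ and one from $\co A$. Apply Fact~\ref{fact:uncross} to $B$. Each corner of the resulting set and $A$ contains at least $q-2c-1>\mu$ parts.
\end{proof}

If $H/\Pi$ is $(n',\lambda+1)$-firm, we leave it as it is. Otherwise, there is a set $A$ as in Fact~\ref{fact:cross}. Apply Lemma~\ref{lem:flower} in $H/\Pi$, to the family $\cA_0$ of that hypergraph. We obtain a $\mu$-flower with $A$ as an arc and with no $\mu$-crossed petal. By Fact~\ref{fact:cross} again, each petal has at most $n'$ elements. We substitute the tree of Lemma~\ref{lem:ring} for this node.

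The root is the only choice made, and everything else is MSO-definable from it. This proves Proposition~\ref{prop:round}. \qed

\section{Parsable Sets and Parameters}

\begin{defi}
A \emph{normalised parser} for a set $L$ of graphs is a weighted transduction from graphs to cyclic parse trees of a fixed width, such that:
\begin{enumerate}
\item graphs outside $L$ have no runs;
\item each run on $G\in L$ outputs a tree $T$ with $\val(T)=G$;
\item each $G\in L$ has total weight one.
\end{enumerate}
\end{defi}

\subsection{Parsing with Total Weight One}

We associate a hypergraph $H_G$ with each graph $G$. It has one element for each edge, containing the attached vertices, and one element for each vertex, containing that vertex. It also has an element $\rho$ that contains no vertex. If $G$ has tree-width at most $k$, then $H_G$ has branch-width at most $k+1$. To see this, attach each element to a bag containing its vertices, and split the nodes of high degree.

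Trees on $H_G$ are rooted at $\rho$. For a node $u\neq\rho$, let $A_u$ be the set of leaves below $u$. To apply Proposition~\ref{prop:round} to all torsos at once, we must turn them into disjoint structures. This needs care, because we cannot select one among unboundedly many children to represent a node.

\begin{lem}\label{lem:represent}
Suppose that a formula defines a tree on $H_G$ of order at most $k$. There is a normalised weighted MSO transduction over $\mathbb{Q}$ that merges some nodes of this tree into nodes with bags of size at most $k$, and outputs $G$, the resulting tree, an enumeration of each set $\partial A_u$, and the disjoint union of the torsos.
\end{lem}
\begin{proof}
A vertex is \emph{private} to an inner node $u$ if it is in the bag of $u$ but not in $\partial A_u$. It is private to at most one node. Call an inner node \emph{hollow} if it has no private vertex. Contract all edges between hollow nodes. A merged node is hollow, so its bag has size at most $k$. The other torsos do not change.

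Represent a leaf by its element, using an extra copy of the whole universe for $\rho$. Represent a non-hollow inner node by the set of its private vertices. Represent a hollow node by the union, taken in fresh copies, of the sets representing its children, none of which is hollow. These sets are the classes of a definable equivalence on boundedly many copies. So the tree can be output without parameters.

Next choose, for each $u$, an enumeration $e_u$ of $\partial A_u$ uniformly. We record these choices by labels from a finite set. At a leaf, we record the index of each attached vertex. At a node $u$ with an inner parent $u'$, we record the partial map $e_{u'}^{-1}\circ e_u$. Each vertex of $\partial A_{u'}$ lies in $\partial A_u$ for some child $u$. Hence $e_{u'}(i)$ can be found in MSO by following the labels down to a leaf. The families of enumerations correspond bijectively to the valid labellings, and validity is definable.

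Finally, the elements of the torso at $u$ are copies of the tree edges at $u$. Its vertices are the pairs of such an edge and an index, modulo naming the same vertex of $G$.
\end{proof}

Note that these pairs also represent the incidences between elements and vertices of a torso. So sets of incidences can be used as parameters.

\begin{thm}\label{thm:parser}
For each $k$, the set of graphs of tree-width at most $k$ has a normalised parser over $\mathbb{Q}$.
\end{thm}
\begin{proof}
The domain is definable by Theorem~\ref{thm:IZ}. Start with the star on $H_G$. Its torso has branch-width at most $k+1$ and is $(1,0)$-firm. For $\lambda=0,\dots,k+1$, apply Lemma~\ref{lem:represent}, and then apply Proposition~\ref{prop:round} in parallel to all torsos not yet marked as small or as rings. Substitute the resulting trees, and carry along the marks and the ring structures. Merged nodes are marked as small. Apply Lemma~\ref{lem:represent} once more at the end.

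An unmarked torso is now $(n,k+2)$-firm, for some constant $n$, and has branch-width at most $k+1$. A tree with degrees at most three has an edge with at least a third of the leaves on each side. So this torso has at most $3n$ elements. Thus every torso has a bounded bag, or is a $w$-ring for a bounded $w$.

For a node $u$, let $G_u$ be the subgraph formed by the elements of $A_u$, with the sources $\partial A_u$ in the order $e_u$. We replace each node $u$ by a piece of parse tree that computes $G_u$ from the graphs of its children. Leaves are immediate.

Let $u$ have a bounded bag. Enumerate the bag uniformly. Use unary nodes to give each child the whole bag as its sources. Take the parallel composition of the results, and use a unary node to pass to the sources $\partial A_u$.

Let the torso of $u$ be a ring. We first choose one of the two directions of its cycle uniformly. To record a direction, mark the incidences $(x,v)$ with $v\notin Z$ for which the span of $v$ contains the level following that of $x$. Some span has at least two levels. If $x$ lies at an end of the span of such a vertex $v$, then $(x,v)$ is marked for exactly one direction. So the two markings differ, and each defines its direction.

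Let $Z'=Z\cup\partial A_u$. For each level $i$, let $U_i$ be the set of vertices outside $Z$ whose span contains $i$, and let $I_i=U_i\cap U_{i+1}$. These sets have size at most a constant $\ell$, and $I_i$ is nonempty. Choose uniformly an enumeration of $Z'$, an enumeration of each $U_i\setminus Z'$, and a surjection from $[\ell]$ onto each $I_i$. A vertex lies in boundedly many of the sets $U_i$, which are consecutive in the chosen direction. So these choices can be recorded on the vertices.

As in the previous case, compose the children in level $i$ over the bag $U_i\cup Z'$, together with the edgeless graph on this bag. Give the result the left sources $I_{i-1}$, the right sources $I_i$ and the apex sources $Z'$. Join these graphs by a ring node. This fuses exactly the copies of each vertex, since the levels in which a vertex outside $Z'$ appears form its span. Finally, compose the result with the central element, if there is one and it is a child, and pass to the sources $\partial A_u$.

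Each node, branch and level gives rise to boundedly many nodes of the parse tree, and the width is bounded. Every step is normalised, hence so is their composition.
\end{proof}

\subsection{Two Characterizations}

The first characterization concerns sets.

\begin{thm}\label{thm:sets}
For every set $L$ of graphs, the following are equivalent:
\begin{enumerate}
\item $L$ is definable and context-free,
\item $L$ is recognizable and has bounded tree-width,
\item $L$ has a normalised parser over $\mathbb{Q}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Leftrightarrow$ (2) By Theorem~\ref{thm:IZ}.

(1) $\Rightarrow$ (3) The set $L$ has bounded tree-width. Add its defining sentence to the domain formula of the parser of Theorem~\ref{thm:parser}.

(3) $\Rightarrow$ (2) A graph of total weight one has a run, so $L$ is the domain of the parser. It is thus definable, hence recognizable. Its members are values of cyclic parse trees of bounded width, so their tree-width is bounded.
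\end{proof}

The second one concerns parameters. Its hypothesis holds for some $k$ iff the parameter vanishes outside a context-free set.

\begin{thm}\label{thm:parameters}
Let $\K$ be algebraically closed of characteristic zero, and let $f$ be a graph parameter that vanishes on the graphs of tree-width above $k$. The following are equivalent:
\begin{enumerate}
\item $f$ is definable,
\item $f$ is order-invariantly definable,
\item $M(f,j)$ has finite rank for all $j$,
\item $M(f,j)$ has finite rank for all $j\le k+1$,
\item $T\mapsto f(\val(T))$ is definable on the cyclic parse trees of each fixed width.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2) and (3) $\Rightarrow$ (4) are trivial.

(2) $\Rightarrow$ (3) and (4) $\Rightarrow$ (2) By Lemma~\ref{lem:ordered}.

(3) $\Rightarrow$ (5) By Proposition~\ref{prop:eval}.

(5) $\Rightarrow$ (1) Compose the parser of Theorem~\ref{thm:parser} with the weighted transduction given by (5). If $G$ has tree-width at most $k$, each run of the parser contributes its weight times $f(G)$, so the total is $f(G)$. Otherwise there are no runs, and $f(G)=0$.
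\end{proof}

\section{Limits of the Characterizations}\label{sec:limits}

We first determine the fields over which Theorem~\ref{thm:parameters} remains true. Rank does not change under field extension, and a definition has finitely many constants. So, in characteristic zero, a parameter of finite rank and bounded tree-width is always definable over a finite extension of its field of values.

\begin{thm}\label{thm:fields}
Let $\K$ have characteristic zero. Every $\K$-valued parameter of finite rank and bounded tree-width is definable over $\K$ iff the algebraic closure of $\K$ is generated over $\K$ by roots of unity.
\end{thm}
\begin{proof}
``$\Leftarrow$'' The parameter is definable over $\K(\zeta)$, for some $M$-th root of unity $\zeta$. Write each constant as $a_i=\sum_{j<M}a_{ij}\zeta^j$ with $a_{ij}\in\K$. Let new parameters colour each component counted by $\varepsilon_i$ with an index $j$, at weight $a_{ij}$. The remaining power of $\zeta$ depends only on the numbers of components of each colour modulo $M$, so CMSO formul\ae\ select it. Replace this power by its image under a $\K$-linear map $\K(\zeta)\to\K$ that fixes $1$. The total weight lies in $\K$, so it does not change.

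``$\Rightarrow$'' Let $\alpha$ be algebraic over $\K$, with conjugates $\alpha_1,\dots,\alpha_r$. Let $f$ take the value $f_n=\sum_i\alpha_i^n$ on the edgeless graph with $n$ vertices, and vanish elsewhere. It has finite rank, so suppose that it is definable over $\K$.

A valuation of the parameters cuts an edgeless graph into Boolean atoms, of sizes $n_j$. The truth of the formul\ae\ depends only on these sizes up to a threshold and modulo some $M$. This gives finitely many cases. By symmetry, the members of a large atom are, for each $\varepsilon_i$, all ignored, all isolated, or all in one component. So in each case the weight is a constant times $\prod_jb_j^{n_j}$, with $b_j\in\K$.

The contribution of a case to $\sum_nf_nx^n/n!$ is therefore a product of factors, one per atom. Each factor is a polynomial plus a linear combination of the series $e^{\zeta b_jx}$ with $\zeta^M=1$. Hence $\sum_ie^{\alpha_ix}$ is a linear combination of series $x^de^{\beta x}$, with $\beta$ in the extension of $\K$ by the $M$-th roots of unity. Such series, for distinct pairs $(d,\beta)$, are linearly independent. So $\alpha$ lies in this extension.
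\end{proof}

Thus the characterization holds over $\mathbb{R}$ and $\mathbb{C}$, and fails over $\mathbb{Q}$, as witnessed by $\alpha=\sqrt[3]{2}$.

Our last result shows that ring nodes and component weights are needed, and that tree-width cannot be replaced by clique-width. For clique-width, one uses the adjacency encoding, whose universe is the vertex set.

\begin{prop}\label{prop:limits}\hfill
\begin{enumerate}
\item The set of directed cycles has no normalised parser that avoids ring nodes.
\item Let $\gamma\in\K$ be transcendental. Let $f$ map each disjoint union of $r$ directed cycles to $\gamma^r$, and vanish elsewhere. Then $f$ is definable, but it is not a linear combination of total weights in which every counted component is a single element.
\item Let $g$ map each cograph to $2^r$, where $r$ is the number of inner nodes of its cotree, and vanish elsewhere. In the adjacency encoding, $g$ is order-invariantly definable, but is not definable over any field of characteristic zero.
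\end{enumerate}
\end{prop}
\begin{proof}
In each case, suppose that a definition of the excluded kind exists, and let $R$ be the ring generated by its constants, and by $\gamma$ in (2). We use two standard facts about finitely generated domains of characteristic zero. First, $R$ maps onto $\mathbb{F}_p$ for infinitely many primes $p$: map it to a number field by the Nullstellensatz, and reduce at a prime of degree one. Second, for all but finitely many $p$, it maps to a field of characteristic $p$ in which $\gamma$ stays transcendental~\cite[Proposition 5.23]{AM}. If a $p$-group of automorphisms acts on the input, runs in the same orbit have the same weight. So, in characteristic $p$, only the invariant runs contribute.

(1) Let $p$ be large, with $R$ mapping onto $\mathbb{F}_p$, and take the cycle of length $p$. Its total weight is one, so some run is invariant under rotation. Rotation then acts on the output tree. A fixed node is a class that contains a whole copy of the vertex set or of the edge set, so boundedly many nodes are fixed. Hence some leaf carrying an edge is moved. Its topmost moved ancestor is one of $p$ isomorphic children of a parallel node. As the cycle is connected, the graph of this child has an edge attached to a source. That source has degree at least $p$, a contradiction.

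(2) Definability is clear. Fix $p$ as in the second fact, and a large $s$. For $0\le j<s$, take $p^j$ cycles of length $p^{s-j}$. A $p$-group acts transitively on the $p^s$ vertices and on the $p^s$ edges. In an invariant run, each parameter and each counted set is therefore empty, the vertex set, the edge set or the universe. So the value in characteristic $p$ is determined by the truth of a fixed finite set of sentences. But the $s$ values $\gamma^{p^j}$ are distinct, a contradiction for large $s$.

(3) The inner nodes of the cotree are the strong modules with at least two vertices, and these are MSO-definable. Given an order, sort the children of each inner node by their least vertices, and map the node to the least vertex of its second child. This injection is definable, so $g$ is order-invariantly definable.

Now let $R$ map onto $\mathbb{F}_p$, with $p$ odd. Take a cograph whose cotree is the complete $p$-ary tree of height $h$. A $p$-group acts transitively on its vertices. In an invariant run, each parameter is empty or full, and each number of components is zero or a power of $p$. Since $a^p=a$ in $\mathbb{F}_p$, the total weight is determined by the truth of a fixed finite set of sentences. As $h$ varies, it thus takes a number of values that is bounded independently of $p$. However, $g=2^{1+p+\dots+p^{h-1}}\equiv2^h\pmod p$ takes at least $\lfloor\log_2p\rfloor$ values. This is a contradiction for large $p$.
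\end{proof}

By the argument of Lemma~\ref{lem:ordered}(1), the parameter $g$ has finite rank for the operations that define clique-width. Cographs have clique-width at most two. So the equivalence of recognizability and definability proved in~\cite{Sie} does not extend to parameters, for the notion of definability used here.

\section{Conclusions}

For graph parameters of bounded tree-width, finite rank, order-invariant definability and definability without an order coincide. The proof strengthens parsability so that the runs of the parser have total weight one, at the necessary price of ring nodes.

Two points remain open. Our parser divides by integers, so the proof does not cover positive characteristic. Moreover, the width of our parse trees is bounded in terms of $k$ but is far above $k+1$, and we do not know the least width that a normalised parser can achieve.

\end{document}
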